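\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\RR{{\mathbb{R}}}
\def\LL{{\mathbb{L}}}
\def\cO{{\mathcal{O}}}
\def\fp{{\mathfrak{p}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\def\Var{\mathrm{Var}}
\def\Chow{\mathrm{Chow}}

\begin{document}

\title[L-equivalence and derived equivalence of genus one curves]{L-equivalence implies derived equivalence for genus one curves without complex multiplication}
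\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that L-equivalent curves of genus one are derived equivalent. We prove this for all genus one curves over $\QQ$, and more generally over any field of characteristic zero when the Jacobian has no complex multiplication defined over that field. The proof uses an additive invariant of integral Chow motives that detects the Albanese torsor. It covers only some of the curves with complex multiplication, and the conjecture remains open for the others.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth projective varieties $X$ and $X'$ over a field $k$ are \emph{L-equivalent} if $\LL^m([X]-[X'])=0$ in the Grothendieck ring $K_0(\Var_k)$ for some $m\geq 0$, where $\LL$ is the class of the affine line. Kuznetsov and Shinder \cite{ks} proposed to compare this relation with derived equivalence. Efimov \cite{efimov} obtained obstructions to L-equivalence from the Grothendieck group of integral Hodge structures. He showed in particular that L-equivalent complex abelian varieties with endomorphism ring $\ZZ$ are isomorphic.

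For curves, the comparison is most interesting in genus one and over non-closed fields. There, derived equivalence does not imply isomorphism, and it has been classified by Antieau, Krashen and Ward \cite{akw}. Shinder and Zhang \cite{sz} proved that derived equivalent curves of index five are L-equivalent. In the opposite direction, the following was proposed in \cite[Conjecture 1.4]{ts}.

\begin{conjecture*}
L-equivalent curves of genus one are derived equivalent.
\end{conjecture*}

As noted in \cite{ts}, this would follow from the existence of canonical atomic semiorthogonal decompositions in all dimensions. Hodge structures cannot decide the question, since they do not distinguish a genus one curve from its Jacobian.

Our main result, Theorem \ref{thm:main}, proves the conjecture in characteristic zero whenever the Jacobian has endomorphism ring $\ZZ$ over $k$. This settles it completely over $\QQ$, over $\RR$, and over every field of characteristic zero that contains no imaginary quadratic field. Over these fields, L-equivalence and derived equivalence then coincide for curves of index at most six. We do not obtain the conjecture in full: with complex multiplication we need two further hypotheses (see Remark \ref{rmk:cm}), and positive characteristic is not treated.

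An L-equivalence gives an isomorphism of integral motives only after adding an unknown motive to both sides, and this summand cannot be cancelled. We get around this with a rank function, built from the action of correspondences on the Albanese variety, which is finite and additive on all motives. Passing to a split Grothendieck group and arguing one prime at a time follows Efimov. Reading an endomorphism of a motive in a residue field is familiar from the work of Vishik and Karpenko on quadrics and flag varieties (see \cite{karpenko}), where the degree of a correspondence plays the role that the Albanese map plays here.

Throughout, $k$ has characteristic zero. The letters $X$, $X'$ and $Y$, and the word curve, refer to smooth, projective, geometrically connected $k$-varieties. Homomorphisms of abelian varieties are defined over $k$.

\section{On motives of L-equivalent varieties}

\subsection{Integral motives}

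Let $\Chow(k)$ be the category of Chow motives over $k$ with integer coefficients, in which the Lefschetz motive is inverted. We use the covariant convention
$$\Hom(M(X),M(Y))=\CH_{\dim X}(X\times Y).$$

\begin{prop}\label{prop:stable}
If $X$ and $X'$ are L-equivalent, there is a motive $N\in\Chow(k)$ such that
$$M(X)\oplus N\simeq M(X')\oplus N.$$
In particular, $X$ and $X'$ have the same Betti numbers.
\end{prop}

\begin{proof}
By \cite[Theorem 3.1]{bittner}, the group $K_0(\Var_k)$ is generated by the classes of smooth projective varieties, subject to the blow-up relations. Integral motives satisfy these relations, by Manin's formulas for blow-ups and projective bundles \cite{manin}. Taking motives therefore defines a ring homomorphism from $K_0(\Var_k)$ to the split Grothendieck ring of $\Chow(k)$; it was first constructed in \cite{gs}.

This homomorphism sends $\LL$ to the class of the Lefschetz motive, which is a unit. So $M(X)$ and $M(X')$ have the same class, which means that they become isomorphic after adding some $N$. The last assertion follows by taking $\ell$-adic realizations.
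\end{proof}

Let $\Alb(X)$ be the Albanese variety of $X$. It comes with a Galois-equivariant homomorphism $\alb_X$ from the group of degree zero classes in $\CH_0(X_{\bar k})$ onto $\Alb(X)(\bar k)$. A correspondence $f\in\Hom(M(X),M(Y))$ induces a homomorphism $a(f)\colon\Alb(X)\to\Alb(Y)$, characterized by
\begin{equation}\label{eq:alb}
a(f)(\alb_X(z))=\alb_Y(f_*z)
\end{equation}
for all zero-cycles $z$ of degree zero on $X_{\bar k}$. The assignment $f\mapsto a(f)$ is additive and compatible with composition. Under the identification $V_\ell\Alb(X)=H^1(X_{\bar k},\QQ_\ell)^\vee$, the map $V_\ell\,a(f)$ is the degree one part of the $\ell$-adic realization of $f$.

\subsection{Two additive invariants}\label{sec:inv}

Fix $X$, and write $M=M(X)$, $A=\Alb(X)$ and $R=\End(A)$. In the rest of this section we assume that $R$ is an order in a number field, and we denote the maximal order of that field by $\cO$. The assumption always holds when $A$ is an elliptic curve.

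For every motive $P$ we have a biadditive pairing
$$B_P\colon \Hom(P,M)\times\Hom(M,P)\longrightarrow R,\qquad B_P(g,f)=a(g\circ f).$$
Let $\Lambda(P)$ be the group of all functions $\Hom(P,M)\to R$ of the form $B_P(-,f)$.

\begin{prop}\label{prop:fg}
For every motive $P$, the group $\Lambda(P)$ is finitely generated.
\end{prop}

\begin{proof}
The $\ell$-adic realizations of the morphisms $P\to M$ span a finite-dimensional $\QQ_\ell$-vector space. Choose $g_1,\dots,g_s\in\Hom(P,M)$ whose realizations span it.

Suppose that $a(g_i\circ f)=0$ for all $i$. For any $g$, the map $V_\ell\,a(g\circ f)$ is a linear combination of the maps $V_\ell\,a(g_i\circ f)$, so it vanishes. As $R$ acts faithfully on $V_\ell A$, we get $a(g\circ f)=0$. Evaluation at $g_1,\dots,g_s$ thus embeds $\Lambda(P)$ in $R^s$.
\end{proof}

\begin{defn}
Let $H(P)$ be the $R$-module of functions $\Hom(P,M)\to R$ generated by $\Lambda(P)$. For a maximal ideal $\fp\subset R$, let $r_\fp(P)$ be the dimension of the $R/\fp$-vector space of functions $\Hom(P,M)\to R/\fp$ spanned by the reductions of the elements of $\Lambda(P)$.
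\end{defn}

By Proposition \ref{prop:fg}, the module $H(P)$ is finitely generated and $r_\fp(P)$ is finite. Both depend only on the isomorphism class of $P$. The pairing $B_{P\oplus Q}$ is the orthogonal sum of $B_P$ and $B_Q$, so
\begin{equation}\label{eq:add}
H(P\oplus Q)\simeq H(P)\oplus H(Q),\qquad r_\fp(P\oplus Q)=r_\fp(P)+r_\fp(Q).
\end{equation}
For $P=M$ we have $B_M(g,f)=a(g)a(f)$. Every element of $\Lambda(M)$ is therefore an $R$-multiple of $B_M(-,\mathrm{id})$, and this function takes the value $1$ at the identity. Hence
\begin{equation}\label{eq:unit}
H(M)\simeq R,\qquad r_\fp(M)=1.
\end{equation}

\begin{coro}\label{cor:local}
Let $X'$ be L-equivalent to $X$. For every maximal ideal $\fp\subset R$ there are correspondences $f_\fp\colon M(X)\to M(X')$ and $g_\fp\colon M(X')\to M(X)$ such that $a(g_\fp)a(f_\fp)\notin\fp$.
\end{coro}

\begin{proof}
Take $N$ as in Proposition \ref{prop:stable}. Since $r_\fp(N)$ is finite, (\ref{eq:add}) and (\ref{eq:unit}) give $r_\fp(M(X'))=1$. So the pairing $B_{M(X')}$ is nonzero modulo $\fp$.
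\end{proof}

\begin{coro}\label{cor:alb}
Let $X'$ be L-equivalent to $X$, and let $A'=\Alb(X')$. Then $I=\Hom(A,A')$ is an invertible $R$-module, and $I\otimes_R\cO\simeq\cO$. If $\Pic(R)\to\Pic(\cO)$ is injective, then $A\simeq A'$.
\end{coro}

\begin{proof}
Here $R$ acts on $I$ by precomposition. Put $\varphi_\fp=a(f_\fp)$ and $\psi_\fp=a(g_\fp)$. The element $\psi_\fp\varphi_\fp$ is invertible in the field $R\otimes\QQ$, so it is an isogeny. Since $\dim A=\dim A'$ by Proposition \ref{prop:stable}, both $\varphi_\fp$ and $\psi_\fp$ are isogenies.

Composition with $\psi_\fp$ is then an injective $R$-linear map $I\to R$ that sends $\varphi_\fp$ to a unit of $R_\fp$. So $I_\fp$ is free of rank one, with generator $\varphi_\fp$. This holds for every $\fp$, hence $I$ is invertible and is generated by the elements $a(f)$ with $f\in\Hom(M(X),M(X'))$.

Send $\theta\in I$ to the function $g\mapsto a(g)\theta$ on $\Hom(M(X'),M(X))$. This map is $R$-linear because $R$ is commutative. It is injective because $\psi_\fp$ is an isogeny, and its image is $H(M(X'))$ because the $a(f)$ generate $I$. Proposition \ref{prop:stable}, together with (\ref{eq:add}) and (\ref{eq:unit}), now gives
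\begin{equation}\label{eq:stableI}
R\oplus H(N)\simeq I\oplus H(N).
\end{equation}
Tensor with $\cO$ and divide by torsion. We obtain an isomorphism of finitely generated projective modules over the Dedekind ring $\cO$, and taking determinants gives $I\otimes_R\cO\simeq\cO$.

If $\Pic(R)\to\Pic(\cO)$ is injective, it follows that $I=\theta R$ for some $\theta$. For each $\fp$ we have $\varphi_\fp\in\theta R$, so $\psi_\fp\theta\notin\fp$. The ideal $\Hom(A',A)\,\theta$ of $R$ is thus contained in no maximal ideal. So $\theta$ has a left inverse, and it is an isomorphism since $\dim A=\dim A'$.
\end{proof}

\section{Correspondences and Albanese torsors}

Choose a point $x\in X(\bar k)$. The map
$$\Gal(\bar k/k)\longrightarrow\Alb(X)(\bar k),\qquad \sigma\longmapsto\alb_X(\sigma x-x)$$
is a continuous cocycle. Its class $\alpha_X\in H^1(k,\Alb(X))$ has finite order and does not depend on $x$; it is the class of the Albanese torsor. If $X$ is a torsor under an abelian variety $A$, then $\Alb(X)=A$ and $\alpha_X$ is the class of $X$. For a genus one curve $C$, the order of $\alpha_C$ is the \emph{period} of $C$, and $d\alpha_C$ is the class of the curve $\Pic^d_C$.

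\begin{prop}\label{prop:torsor}
For every $f\in\Hom(M(X),M(Y))$, the class $a(f)_*\alpha_X$ is an integer multiple of $\alpha_Y$.
\end{prop}

\begin{proof}
Choose points $x\in X(\bar k)$ and $y\in Y(\bar k)$. Write $f_*x=d\,y+w$ in $\CH_0(Y_{\bar k})$, with $d\in\ZZ$ and $w$ of degree zero. Since $f$ is defined over $k$, the map $f_*$ commutes with the Galois action. By (\ref{eq:alb}),
$$a(f)\big(\alb_X(\sigma x-x)\big)=d\,\alb_Y(\sigma y-y)+\big(\sigma\alb_Y(w)-\alb_Y(w)\big).$$
The last term is a coboundary, so $a(f)_*\alpha_X=d\,\alpha_Y$.
\end{proof}

\section{A criterion for derived equivalence}

\begin{theorem}\label{thm:torsor}
Let $X$ and $X'$ be L-equivalent. Suppose that $R=\End(\Alb(X))$ is an order in a number field with ring of integers $\cO$, and that $\Pic(R)\to\Pic(\cO)$ is injective. Then $\Alb(X)\simeq\Alb(X')$, and under any such isomorphism
$$R\,\alpha_X=R\,\alpha_{X'}\subset H^1(k,\Alb(X)).$$
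If this finite group is cyclic, then $\alpha_{X'}=d\,\alpha_X$ for an integer $d$ prime to the order of $\alpha_X$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:alb} the two Albanese varieties are isomorphic. We identify them, and write $\alpha=\alpha_X$ and $\alpha'=\alpha_{X'}$. Consider the ideals
$$\mathfrak a=\{r\in R \mid r\alpha\in R\alpha'\},\qquad \mathfrak b=\{r\in R\mid r\alpha'\in R\alpha\}.$$
Let $\fp$ be a maximal ideal of $R$, and take $f_\fp$ and $g_\fp$ from Corollary \ref{cor:local}. Now $a(f_\fp)$ and $a(g_\fp)$ are elements of $R$, and neither lies in $\fp$. By Proposition \ref{prop:torsor}, we have $a(f_\fp)\in\mathfrak a$ and $a(g_\fp)\in\mathfrak b$. So neither ideal is contained in $\fp$. It follows that $\mathfrak a=\mathfrak b=R$, that is, $R\alpha=R\alpha'$.

Suppose that this group is cyclic, of order $n$. An integer kills $\alpha$ if and only if it kills $R\alpha$, so $\alpha$ has order $n$. The same holds for $\alpha'$. Thus $\alpha$ and $\alpha'$ are generators of the same cyclic group.
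\end{proof}

We use the classification of \cite{akw}. Let $C$ and $C'$ be genus one curves with Jacobians $E$ and $E'$. Then $D^b(C)$ and $D^b(C')$ are equivalent as $k$-linear triangulated categories if and only if there are an isomorphism $\theta\colon E\to E'$ and an integer $d$ prime to the period of $C$ such that $\alpha_{C'}=\theta_*(d\,\alpha_C)$.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be L-equivalent curves of genus one over a field $k$ of characteristic zero. Let $E$ be the Jacobian of $C$ and $R=\End(E)$. Suppose that one of the following holds:
\begin{enumerate}
\item $R=\ZZ$;
\item $R$ is an order in an imaginary quadratic field with ring of integers $\cO$, the map $\Pic(R)\to\Pic(\cO)$ is injective, and the group $R\,\alpha_C$ is cyclic.
\end{enumerate}
Then $C'\simeq\Pic^d_C$ for some $d$ prime to the period of $C$, and $D^b(C)\simeq D^b(C')$.
\end{theorem}

\begin{proof}
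If $R=\ZZ$, then $\Pic(R)$ is trivial and $R\,\alpha_C$ is cyclic. So in both cases Theorem \ref{thm:torsor} gives an isomorphism of Jacobians under which $\alpha_{C'}=d\,\alpha_C$, with $d$ prime to the period. Hence $C'\simeq\Pic^d_C$, and the classification above gives the derived equivalence.
\end{proof}

\begin{remark}\label{rmk:cm}
In characteristic zero, the conjecture is left open in two situations, both with complex multiplication defined over $k$.

In the first, $\Pic(R)\to\Pic(\cO)$ has a nontrivial kernel. Corollary \ref{cor:alb} places the module $I=\Hom(E,E')$ in this kernel. The isomorphism (\ref{eq:stableI}) gives nothing more, because $R\oplus\cO\simeq I\oplus\cO$ for every $I$ in the kernel.

In the second, the kernel is trivial but $R\,\alpha_C$ is not cyclic. Theorem \ref{thm:torsor} then shows that $\alpha_{C'}$ is one of the finitely many generators of the $R$-module $R\,\alpha_C$. We cannot exclude the generators that do not come from derived equivalent curves.
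\end{remark}

\section{Applications}

\begin{prop}\label{prop:fields}
Two L-equivalent genus one curves over a field $k$ of characteristic zero are derived equivalent in each of the following cases:
\begin{enumerate}
\item $k$ contains no imaginary quadratic field, for instance $k=\QQ$, a number field of odd degree, or a formally real field;
\item the $j$-invariant of one of the curves is not a singular modulus.
\end{enumerate}
\end{prop}

\begin{proof}
In characteristic zero, the action on the Lie algebra embeds $\End(E)$ in $k$. As $\End(E)$ is either $\ZZ$ or an imaginary quadratic order, it equals $\ZZ$ in the first case. In the second case $\End(E_{\bar k})=\ZZ$ for the Jacobian of that curve. Theorem \ref{thm:main} applies.
\end{proof}

The \emph{index} of a genus one curve is the least positive degree of a divisor on it. It is a multiple of the period.

\begin{coro}
Let $C$ be a genus one curve of index at most six whose Jacobian has endomorphism ring $\ZZ$. A genus one curve is L-equivalent to $C$ if and only if it is derived equivalent to $C$. Unless $C$ has index five, such a curve is isomorphic to $C$.
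\end{coro}

\begin{proof}
By Theorem \ref{thm:main}, a curve L-equivalent to $C$ is derived equivalent to $C$. The curves derived equivalent to $C$ are the $\Pic^d_C$ with $d$ prime to the period $n$, and the curve $\Pic^d_C$ depends only on $\pm d$ modulo $n$. If $n\in\{1,2,3,4,6\}$, all of them are isomorphic to $C$. If $n=5$, the index is five and the only other possibility is $\Pic^2_C$. By \cite{sz}, a genus one curve $C$ with a line bundle of degree five is L-equivalent to $\Pic^2_C$.
\end{proof}

The criterion is not limited to genus one. It gives the following versions of Efimov's theorem over non-closed fields.

\begin{coro}
Let $X$ and $X'$ be L-equivalent, with $\End(\Alb(X))=\ZZ$.
\begin{enumerate}
\item If $X$ and $X'$ are curves of genus at least two, they are isomorphic over $k$.
\item If $X$ and $X'$ are torsors under abelian varieties, they are torsors under the same abelian variety $A$, and they generate the same subgroup of $H^1(k,A)$.
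\end{enumerate}
\end{coro}

\begin{proof}
The second statement is a special case of Theorem \ref{thm:torsor}. For the first, the Jacobians are isomorphic by Corollary \ref{cor:alb}. Two principal polarizations of an abelian variety with endomorphism ring $\ZZ$ differ by a sign, and the opposite of a polarization is not a polarization. So the isomorphism respects the canonical polarizations. The Torelli theorem over a perfect field \cite[Corollary 12.2]{milne} then gives $X\simeq X'$.
\end{proof}

\end{document}
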